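\documentclass[12pt,aps,prd,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\Lb}{\bar\Lambda}
\newcommand{\half}{\tfrac12}
\begin{document}

\title{Semileptonic $B$ Decays Into Charmed Meson Doublets Of Arbitrary Spin Beyond The Heavy Quark Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the order $1/m_Q$ amplitudes for semileptonic $B$ decay into a charmed
doublet of any spin and parity. For all light spins $s_l\ge5/2$ we give closed-form
QCD sum rules for the leading Isgur-Wise function and for the two functions that
correct the weak current. For the $F$-wave doublets $(D_2^{*\prime},D_3)$ and
$(D_3',D_4^*)$ these corrections raise the rates by factors of 10, 1.5, 8 and 1.25.
Without mixing, the branching ratios are $2.0\times10^{-6}$, $2.7\times10^{-7}$,
$2.9\times10^{-5}$ and $6.0\times10^{-6}$, with the usual uncertainty of quark-hadron
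duality. For our form factors, the $D_2^{*\prime}$ rate is at least 3.5 times its
heavy quark limit for any amount of $P$--$F$ mixing.
\end{abstract}

\maketitle

Excited charmed mesons make up part of the inclusive semileptonic $B$ width and are a
background in measurements of $|V_{cb}|$. The heavy quark effective theory (HQET)
\cite{Neu} groups them into doublets, labeled by the parity and by the angular momentum
$s_l$ of the light degrees of freedom. In the infinite mass limit one Isgur-Wise
function describes the decay into each doublet \cite{IW}. This limit has a weakness.
The amplitudes for an orbital excitation $L$ vanish as the $L$th power of the recoil
velocity, and a heavy final state leaves little recoil. A $1/m_Q$ term with fewer
powers of the velocity can then be as large as the leading term.

Leibovich, Ligeti, Stewart and Wise established this for the $P$ waves \cite{LLSW},
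and their subleading functions were estimated in Ref.~\cite{HLD}. For higher
excitations, the HQET calculations known to us stop at leading order. The $D$ waves
were treated in Refs.~\cite{CDN,GHD}, and at finite mass in quark models \cite{QM}.
For the $F$ waves there are sum rules for the masses \cite{Zhou}, and the decay into
the $s_l^P=\frac52^+$ doublet $(D_2^{*\prime},D_3)$ was computed by Gan and Huang
\cite{GH}. They found $\tau(1)=0.1$ and branching ratios of $4.6\times10^{-7}$ and
$4.4\times10^{-7}$. Here we extend the method of Ref.~\cite{LLSW} to every doublet and
show that the heavy quark limit misses terms of leading size. We derive the required
sum rules for all high spins at once. We then apply them to this doublet and to the
$\frac72^+$ doublet $(D_3',D_4^*)$, with $J^P=(3^+,4^+)$, which turns out to dominate.

We label a doublet by $n=s_l-\half$ and a sign $\zeta$, with $s_l=L+\zeta/2$ and
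$P=(-1)^{L+1}$. Its members have $J=n$ and $n+1$, or equivalently $J=L$ and $L+\zeta$.
The $\frac52^+$ and $\frac72^+$ doublets have $(n,\zeta)=(2,-)$ and $(3,+)$. We write
\[
y=v\cdot v'=\cosh\theta,\quad p=\sinh\theta,\quad c=\cosh\tfrac\theta2,\quad
s=\sinh\tfrac\theta2,\quad \varepsilon_Q=\frac1{2m_Q},\quad r=\frac{m_{D^{**}}}{m_B},
\]
and $\hat q^2=1+r^2-2ry$. The initial light state is a unit spinor with
$\slashed vu=u$. The final one is a symmetric, $\gamma$-traceless tensor spinor
$\psi^{\mu_1\dots\mu_n}$, transverse to $v'$, with $\bar\psi\slashed v'=\zeta\bar\psi$.
Their overlap defines the Isgur-Wise function, in the normalization of
Refs.~\cite{GH,LOR}:
\begin{equation}
\mathcal O=\tau(y)\,\bar\psi^{\mu_1\dots\mu_n}v_{\mu_1}\cdots v_{\mu_n}u .
\end{equation}

At order $1/m_Q$ the current contains the residual momenta $k$ and $k'$ of the $b$ and
$c$ quarks. Let $\Lb$ and $\Lb'$ be the binding energies of the two doublets. By
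translation invariance, both matrix elements are given by that of the light momentum,
$\pi=\Lb v\,\mathcal O-k=\Lb'v'\mathcal O-k'$. Its general form is
\begin{equation}\label{pi}
\pi^\nu=\bar\psi^{\mu_1\dots\mu_n}v_{\mu_2}\cdots v_{\mu_n}
\left[(\tau_av^\nu+\tau_bv'^\nu-\tau_\gamma\gamma^\nu)v_{\mu_1}
-\tau_g\,g^\nu_{\mu_1}\right]u ,
\end{equation}
with $\tau_g=0$ for $n=0$. The equations of motion $v\cdot k=v'\cdot k'=0$ give
\[
\tau_a+y\tau_b-\tau_\gamma-\tau_g=\Lb\tau,\qquad
y\tau_a+\tau_b-\zeta\tau_\gamma=\Lb'\tau .
\]
These eliminate $\tau_a$ and $\tau_b$. Since the functions are regular at $y=1$, the
difference of the two equations also gives, with $\hat\tau_i=\tau_i/\tau$,
\begin{equation}\label{con}
\hat\tau_g(1)+(1-\zeta)\,\hat\tau_\gamma(1)=\Lb'-\Lb .
\end{equation}

We evaluate these matrix elements in the rest frame of the charmed meson, with
$\vec v$ along the $z$ axis. There $u=(c\chi,s\sigma_z\chi)$, and $\bar\psi$ selects
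the upper ($\zeta=+$) or lower ($\zeta=-$) components. Contracting
$\psi_m^\dagger\chi_\uparrow$ with $n$ copies of a unit vector $\vec w$ gives
\[
\sqrt{\frac{n!}{(2n-1)!!}}\;\langle n,m-\half;\half,\half|s_l,m\rangle\,
C^*_{n,m-1/2}(\vec w),
\]
where $C_{n,0}\simeq1$ and $C_{n,\pm1}\simeq\mp\half\sqrt{n(n+1)}\,(w_x\pm iw_y)$ near
the axis. For $m=\frac32,\half,-\half$ the squared Clebsch-Gordan coefficients are
$(n+2,\,n+1,\,n)/(2n+1)$. The $\tau_g$ term is $1/n$ times the transverse derivative of
this contraction. With $\pi_\pm=\pi_x\pm i\pi_y$, and dropping a common sign $(-1)^n$,
we find
\begin{align}
\langle\half|\mathcal O|\half\rangle&=\zeta\langle-\half|\mathcal O|{-\half}\rangle
=a\equiv\sqrt{\frac{(n+1)!}{(2n+1)!!}}\;p^n\tau\times
\begin{cases}c,&\zeta=+,\\ s,&\zeta=-,\end{cases}\nonumber\\
\langle\tfrac32|\pi_+|\half\rangle&=-\zeta\langle-\tfrac32|\pi_-|{-\half}\rangle
=b\equiv-\sqrt{\frac{n+2}{n}}\;\frac{\hat\tau_g\,a}{p},\label{me}\\
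\zeta\langle-\half|\pi_-|\half\rangle&=-\langle\half|\pi_+|{-\half}\rangle
=\frac{\lambda a}{p},\qquad
\lambda\equiv\zeta\hat\tau_g-2(y-\zeta)\hat\tau_\gamma .\nonumber
\end{align}
The equations of motion fix the longitudinal component. It equals
$(y\Lb'-\Lb)\mathcal O/p$ in the charm frame and $(\Lb'-y\Lb)\mathcal O/p$ in the $B$
frame.

The matching of the current multiplies the $b$ spinor by $1+\varepsilon_b\slashed k$,
and likewise for the $c$ spinor. Only left-handed components enter the $V-A$ current.
Its matrix element, divided by $\sqrt{m_Bm_{D^{**}}}$, is therefore twice that of
\begin{equation}\label{op}
\bar\sigma^\mu e^{-\theta\sigma_z/2}\,\mathcal O
+\varepsilon_c\,(\vec\sigma\cdot\vec\pi)\,\bar\sigma^\mu e^{-\theta\sigma_z/2}
+\varepsilon_b\,\bar\sigma^\mu e^{-\theta\sigma_z/2}\,(\vec\sigma\cdot\vec\pi).
\end{equation}
Here $\bar\sigma^\mu=(1,-\vec\sigma)$ acts on the heavy spin, and each $\vec\pi$ is
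taken in the rest frame of its own quark. The longitudinal $W$ polarization
$(p,0,0,y-r)/\hat q$ turns $\bar\sigma^\mu e^{-\theta\sigma_z/2}$ into
$(\beta+\alpha\sigma_z)/\hat q$. The transverse ones turn $\bar\sigma^\mu$ into
$(\sigma_x\pm i\sigma_y)/\sqrt2$, up to a phase. We have introduced the first two of the
abbreviations
\[
\alpha=(1-r)c,\quad\beta=(1+r)s,\quad
\delta_c=\varepsilon_c(y\Lb'-\Lb),\quad
\delta_b=\varepsilon_b(\Lb'-y\Lb-\lambda).
\]
We apply Eq.~(\ref{op}) to the $B$ state
$(|{\uparrow},-\half\rangle-|{\downarrow},\half\rangle)/\sqrt2$ and use Eq.~(\ref{me}).
Up to a common factor $\zeta$, the three polarizations give
\begin{align*}
\hat q\Psi_0&=a\Big[\beta+\frac\alpha p(\delta_b+\delta_c+\varepsilon_c\lambda)\Big]\Phi
+a\Big[\alpha+\frac\beta p(\delta_b+\delta_c-\varepsilon_c\lambda)\Big]\sigma_z\Phi,\\
\Psi_+&=-\zeta e^{\theta/2}\Big[a\Big(1+\frac{\delta_c-\delta_b}{p}\Big)
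|{\uparrow},\half\rangle+\varepsilon_cb\,|{\downarrow},\tfrac32\rangle\Big],\\
\Psi_-&=e^{-\theta/2}\Big[a\Big(1-\frac{\delta_c-\delta_b}{p}\Big)
|{\downarrow},-\half\rangle-\varepsilon_cb\,|{\uparrow},-\tfrac32\rangle\Big],
\end{align*}
where $\Phi=(|{\uparrow},-\half\rangle-\zeta|{\downarrow},\half\rangle)/\sqrt2$.
The states $\Phi$ and $\sigma_z\Phi$ have $J=L$ and $J=L+\zeta$. For helicity $+1$, the
states with $J=n+1$ and $J=n$ have the components $(\sqrt{n+2},\sqrt n)/\sqrt{2n+2}$
and $(\sqrt n,-\sqrt{n+2})/\sqrt{2n+2}$. Helicity $-1$ is similar. With phase
conventions that depend only on $J^P$, the helicity amplitudes are
\begin{align}
\hat qH_0&=2a\left[\beta+\alpha(\delta_b+\delta_c+\varepsilon_c\lambda)/p\right]
&&(J=L),\label{H0a}\\
\hat qH_0&=2a\left[\alpha+\beta(\delta_b+\delta_c-\varepsilon_c\lambda)/p\right]
&&(J=L+\zeta),\label{H0b}\\
H_\pm&=2\zeta a\,w_J\,e^{\pm\theta/2}\left(1\pm\Delta_J/p\right),\label{Hpm}
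\end{align}
where
\[
w_{n+1}^2=\frac{n+2}{2n+2},\quad w_n^2=\frac{n}{2n+2},\quad
\Delta_{n+1}=\delta_c-\delta_b-\varepsilon_c\hat\tau_g,\quad
\Delta_n=\delta_c-\delta_b+\frac{n+2}{n}\,\varepsilon_c\hat\tau_g .
\]
For $(n,\zeta)=(1,+)$ these reproduce the current corrections in Eqs.~(2.20) and (2.21)
of Ref.~\cite{LLSW} at all $y$, with $\tau_g=-\tau_4^{(c)}$ and
$\tau_\gamma=\tau_3^{(c)}$.

The kinetic and chromomagnetic terms of the Lagrangian conserve $J^P$. At first order
they add to each meson other static states of the same $J^P$. For the $B$ these all
have $s_l=\half$, and for the charmed meson they have $s_l=J\pm\half$. The Lagrangian
therefore has only two effects on each final state. It changes $\tau$ by a relative
amount of order $1/m_Q$. It also adds the static amplitude of the other type of doublet
with the same $J^P$, with $\tau$ replaced by a mixing function $\eta(y)$ of order
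$1/m_c$. This completes the amplitudes at order $1/m_Q$.

To see which terms matter, we count $p\sim1-r\sim\Lambda_{\rm QCD}/m_Q\sim\epsilon$, as
in the small velocity limit \cite{SV}. The static amplitudes are of order $p^L$. For any
quark masses, angular momentum conservation makes the time component of a current vanish
at least as $p^J$. The space components vanish as $p^l$, with $l=J-1$, $J$ or $J+1$.
There are three cases.
\begin{itemize}
\item For $J=L+1$ no power below $p^L$ occurs, so every $1/m_Q$ term is subleading.
\item For $J=L$ the lowest power is $p^{L-1}$. The current corrections are then of
order $\epsilon^L$, like the static term, and terms of order $1/m_Q^2$ are smaller.
Mixing involves a doublet with the same $L$ and is also smaller.
\item For $J=L-1$ the current corrections are again of order $\epsilon^L$. The only
structure below $p^{L-1}$ is the one with $l=L-2$. This is the threshold form of the
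mixing amplitude, so its $1/m_Q^2$ part can be absorbed in $\eta(1)$.
\end{itemize}
Thus Eqs.~(\ref{H0a})--(\ref{Hpm}), with $\eta$ added for $J=L-1$, contain all terms
through order $\epsilon^L$ of the tree-level heavy quark expansion. The static limit
alone does so only for $J=L+1$, which is neither member of the $\frac52^+$ doublet.

We next estimate $\tau$, $\tau_g$ and $\tau_\gamma$ by QCD sum rules, for any $n\ge2$.
We use the lowest-dimension interpolating currents of Ref.~\cite{Dai}. For the state of
highest weight, the light part of the current is $\bar\chi\,(e\cdot D)^nq$, with
\[
e^2=e\cdot v'=0,\qquad\bar\chi\slashed e=0,\qquad\bar\chi\slashed v'=\zeta\bar\chi .
\]
This is the $n$th Taylor coefficient of a quark field displaced by $e$ along a straight
Wilson line. The static propagators are also Wilson lines. A transverse derivative at
the weak vertex amounts to displacing the $b$ line by a vector $d$ orthogonal to $v$
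and $v'$. Every correlator we need is therefore a light propagator closed by a polygon.
We work in imaginary time, which is equivalent to the Borel transformation with
$t=2/T$.

Let the polygon have the ordered edges $l_i$. Put $X=\sum_il_i$,
$\Omega=\sum_{i<j}l_i\wedge l_j$ and $|\Omega|^2=\half\Omega_{\mu\nu}\Omega^{\mu\nu}$.
In a constant Euclidean field $F=gG$, the propagator closed by a straight line is
\cite{NSVZ}
\[
\frac1{2\pi^2}\left[\frac{\slashed X}{X^4}
-\frac i8\,\frac{\gamma_{\rho\mu\nu}X_\rho F_{\mu\nu}}{X^2}+\dots\right],
\]
with no singular $F^2$ term after vacuum averaging. Replacing the line by the polygon
multiplies this by $\exp(-\frac i4F_{\mu\nu}\Omega_{\mu\nu})$. The color-averaged
condensate is
\[
\langle F_{\mu\nu}F_{\rho\sigma}\rangle
=8\kappa(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho}),\qquad
\kappa=\frac{\pi^2}{144}\Big\langle\frac{\alpha_s}{\pi}GG\Big\rangle .
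\]
In units of $N_c/2\pi^2$, the generating function is then
\begin{equation}\label{gen}
\mathcal S=\frac{\slashed X}{X^4}
-\kappa\left[|\Omega|^2\frac{\slashed X}{X^4}+\frac{\gamma(X\wedge\Omega)}{X^2}\right].
\end{equation}
Here $\gamma(l_1\wedge l_2\wedge l_3)$ is the antisymmetrized product of the slashed
vectors. The quark and mixed condensates, and any regular $F^2$ term, are at most
linear in the null vector $e$, so they drop out for $n\ge2$. Equation (\ref{gen}) is
thus complete through dimension five at lowest order in $\alpha_s$.

The two-point function has the edges $(e^*,Sv',e)$. With $h=e\cdot e^*$, we have
$X^2=S^2+2h$ and $|\Omega|^2=-2S^2h-h^2$. Between the spinors, $\gamma(X\wedge\Omega)$
equals $-h\slashed X$. Taking $(n!)^2$ times the coefficient of $(-h)^n$ gives
\begin{equation}\label{two}
f_n^2e^{-\Lb'S}+\dots=\frac{2^nn!\,(n+1)!}{S^{2n+3}}\Big(1-\frac34\kappa S^4\Big).
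\end{equation}
In the same units, the known ground-state sum rule \cite{Neu,DH} is
\begin{equation}\label{ground}
f_0^2e^{-\Lb S}+\dots=\frac1{S^3}
-\frac{\pi^2}6\langle\bar qq\rangle\Big(1-\frac{m_0^2S^2}{16}\Big).
\end{equation}

The three-point function has the edges $(tv,d,t'v',e)$. We define
\[
Z=t^2+t'^2+2ytt',\qquad U=t'(t'+yt),\qquad R=t\,e\cdot v,\qquad x=e\cdot d .
\]
To first order in $d$, $X^2=Z+2R+2x$ and
\begin{align*}
-|\Omega|^2&=t^2t'^2p^2+2UR+R^2+2x(t'^2-t^2+R),\\
X\wedge\Omega&=tt'(e-d)\wedge v\wedge v'+d\wedge(t'v'-tv)\wedge e,\\
\bar\chi\gamma(X\wedge\Omega)u&=[x(t-\zeta t')-\zeta t'R]\,\bar\chi u
-[tt'(y+\zeta)+R]\,\bar\chi\slashed du,\\
\bar\chi\slashed Xu&=(t+\zeta t')\,\bar\chi u+\bar\chi\slashed du .
\end{align*}
We write $(-1)^nn!$ times the part of $\bar\chi\mathcal Su$ of degree $n$ in $e$ as
\[
G\,(e\cdot v)^n\bar\chi u+G_g\,x\,(e\cdot v)^{n-1}\bar\chi u
+G_\gamma\,(e\cdot v)^n\bar\chi\slashed du .
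\]
The displacement inserts $-d\cdot\pi$. By Eq.~(\ref{pi}), the lowest poles in $G$, $G_g$
and $G_\gamma$ are therefore $f_0f_ne^{-\Lb t-\Lb't'}$ times $\tau$, $\tau_g$ and
$\tau_\gamma$. The binomial expansion of $1/X^4$ and $1/X^2$ gives
\begin{align}
G&=A\Big[(t+\zeta t')(1+\kappa K)-\frac{\kappa\,\zeta t'Z^2}{2(n+1)}\Big],\label{G}\\
G_g&=\frac nt\,G+\frac{\kappa A}{n+1}
\Big[n(t+\zeta t')(t+yt')Z+\frac{Z^2}2\Big],\\
G_\gamma&=A\Big[1+\kappa K+\frac{\kappa}{n+1}
\Big(tt'(y+\zeta)Z-\frac{Z^2}2\Big)\Big],\label{Gg}
\end{align}
where
\[
A=\frac{2^n(n+1)!\,t^n}{Z^{n+2}},\qquad
K=t^2t'^2p^2-\frac{n\,UZ}{n+1}+\frac{(n-1)Z^2}{4(n+1)} .
\]
At $y=1$ these satisfy
\begin{equation}\label{id}
(\partial_t-\partial_{t'})\,G=G_g+(1-\zeta)G_\gamma
\end{equation}
identically, which is the correlator form of Eq.~(\ref{con}). For $(n,\zeta)=(1,+)$ and
$t=t'$, Eqs.~(\ref{two}) and (\ref{G}) reproduce the perturbative and gluon terms in
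Eqs.~(21) and (26) of Ref.~\cite{DH}. For $n=2$ our gluon coefficients differ from
those quoted in Ref.~\cite{GHD}, and we have not traced the difference.

To subtract the continuum we put $t=(1+z)S/2$ and $t'=(1-z)S/2$. At fixed $z$ we replace
\begin{equation}\label{dual}
S^{-N}\to\frac1{(N-1)!}\int_0^{E_c}dE\,E^{N-1}e^{-ES}.
\end{equation}
The result is regular at $y=1$, and for $z=0$ this is the prescription of
Ref.~\cite{BS}. Following common practice \cite{LMS}, we choose each $E_c$ so that the
mean energy of the correlator equals the pole energy. For $G$ this is
$\bar E=\half[(1+z)\Lb+(1-z)\Lb']$, and we use the same $E_c$ for $G_g$ and $G_\gamma$.

The ratio of the Borel parameters is usually set to one, although the $P$-wave results
are known to depend on it \cite{DH}. The exact constraint (\ref{con}) allows us to fix
it. At $y=1$ the perturbative term of $G$ has the form $g(z)S^{-N}$ with $N=n+3$. Here
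$g=(n+1)!\,(1+z)^n$ for $\zeta=+$, and there is an extra factor $z$ for $\zeta=-$. We
have $\partial_t-\partial_{t'}=(2/S)\partial_z$, and Eq.~(\ref{dual}) turns an extra
$1/S$ into $\bar E/N$. By Eq.~(\ref{id}), the perturbative sum rules obey
Eq.~(\ref{con}) precisely when
\begin{equation}\label{z}
\Lb'-\Lb=\frac{2\bar E}{N}\,\frac{g'(z)}{g(z)} .
\end{equation}
As $S\to0$ the residue is proportional to $g\bar E^N$, so Eq.~(\ref{z}) also makes
$\tau(1)$ stationary in $z$.

For the numerical work we take $\Lb=0.5$ GeV, $\Lb'=1.6$ GeV, $m_c=1.5$ GeV and
$m_b=4.8$ GeV. The value of $\Lb'$ agrees with the $1.58\pm0.08$ GeV of Ref.~\cite{GH}.
It gives $m_{D^{**}}=3.1$ GeV for both doublets, close to quark model masses \cite{Ni}.
As in Ref.~\cite{GH}, we use $\langle\bar qq\rangle=-(0.24\ {\rm GeV})^3$,
$m_0^2=0.8\ {\rm GeV}^2$ and $\langle\alpha_sGG\rangle=0.04\ {\rm GeV}^4$. Equation
(\ref{z}) then gives $z=0.47$ for the $\frac52^+$ doublet. For the $\frac72^+$ doublet
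it gives $z=-0.03$, which we replace by zero. At $y=1$,
\begin{align*}
\tfrac52^+:\quad&G=\frac{6.09}{S^5},&
G_g&=\frac{16.6}{S^6}(1+0.38\kappa S^4),&
G_\gamma&=\frac{13.0}{S^6}(1-0.26\kappa S^4),\\
\tfrac72^+:\quad&G=\frac{24}{S^6}\Big(1-\frac5{16}\kappa S^4\Big),&
G_g&=\frac{24}{S^7}(6-\kappa S^4),&
G_\gamma&=\frac{24}{S^7}\Big(1-\frac14\kappa S^4\Big).
\end{align*}
The gluon term of the first $G$ nearly cancels. Table~\ref{t1} lists the thresholds and
residues. The form factors change by at most 7\% between $T=2/S=1$ GeV and $T\to\infty$.

\begin{table}[h]
\caption{Thresholds $E_c$ and pole residues at $y=1$, in GeV units.}\label{t1}
\begin{tabular}{lcccc}\hline\hline
&\multicolumn{2}{c}{$S\to0$}&\multicolumn{2}{c}{$S=2\ {\rm GeV}^{-1}$}\\
&$E_c$&residue&$E_c$&residue\\\hline
$f_0^2$&0.827&0.117&0.936&0.147\\
$f_2^2$&1.815&0.587&1.919&0.799\\
$f_3^2$&1.743&0.369&1.752&0.389\\
$f_0f_2\tau_{5/2}$&0.950&0.0393&1.007&0.0500\\
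$f_0f_3\tau_{7/2}$&1.212&0.101&1.261&0.124\\\hline
$\tau_{5/2}(1)$&&0.150&&0.146\\
$\tau_{7/2}(1)$&&0.485&&0.516\\\hline\hline
\end{tabular}
\end{table}

The perturbative terms give the shape
$\tau(y)=\tau(1)[1+\half(1-z^2)(y-1)]^{-n-2}$ and constant $\hat\tau_{g,\gamma}$. We use
these shapes, since the condensate changes the slope by less than 0.1. At $S\to0$ the
ratios $(\hat\tau_g,\hat\tau_\gamma)$ are $(0.49,0.30)$ GeV and $(1.03,0.17)$ GeV. We
adjust $\hat\tau_g$ so that Eq.~(\ref{con}) holds exactly, and obtain
\begin{equation}\label{res}
\begin{aligned}
\tfrac52^+:&\quad\tau(1)=0.15\pm0.04,&&\rho^2=1.6,&&
(\hat\tau_g,\hat\tau_\gamma)=(0.50,0.30)\ {\rm GeV},\\
\tfrac72^+:&\quad\tau(1)=0.50\pm0.06,&&\rho^2=2.5,&&
(\hat\tau_g,\hat\tau_\gamma)=(1.10,0.17)\ {\rm GeV},
\end{aligned}
\end{equation}
where $\rho^2=-\tau'(1)/\tau(1)$. The errors come from the Borel parameter and from
varying $\Lb$ by $0.1$ GeV at fixed $\Lb'-\Lb$. They do not include the error of
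duality, on which these sum rules rely heavily, as does that of Ref.~\cite{GH}.

The current of Ref.~\cite{GH} has three derivatives. By the light quark equation of
motion it is the time derivative of ours, up to gluonic operators. It therefore
corresponds to $g=6(1+z)^2(1+8z)$ and $N=6$. At the value $z=0$ used there, the right
side of Eq.~(\ref{z}) is $3.5$ GeV instead of $1.1$ GeV, so the equation of motion is
violated by a factor of three. The constraint requires $z=0.32$. At $S\to0$ and without
gluon terms, the two currents give $\tau(1)=0.07$ and $0$ at $z=0$. When each obeys
Eq.~(\ref{z}), they give $0.15$ and $0.14$. The constraint thus removes almost all
dependence on the current. We also note that the perturbative term of Ref.~\cite{GH} is
proportional to $(1+y)^{-4}$, which has slope 2. We cannot reproduce the slope 0.15
quoted there.

Two further comparisons are possible. For the $\frac52^-$ doublet with $\Lb'=1.27$ GeV,
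our procedure gives $\tau(1)=0.59$, against $0.57\pm0.09$ in Ref.~\cite{GHD}. Also, the
sum of $\tau_{7/2}(1)^2$ over all $\frac72^+$ states equals $-\xi'''(1)/6$ \cite{LOR},
where $\xi$ is the elastic Isgur-Wise function. This is $\half$ for $\xi=4/(1+y)^2$, and
our lowest state supplies half of it.

For massless leptons the differential rate is
\begin{equation}\label{rate}
\frac{d\Gamma}{dy}=\frac{G_F^2|V_{cb}|^2m_B^2m_{D^{**}}^3}{48\pi^3}\,
p\,\hat q^2\left(|H_0|^2+|H_+|^2+|H_-|^2\right).
\end{equation}
For $(n,\zeta)=(2,-)$ and $\varepsilon_Q=0$ this reduces to both rate formulas of
Ref.~\cite{GH}. For $\zeta=+$, Eq.~(\ref{con}) determines the $1/m_Q$ terms completely
at leading order in $\epsilon$. At that order $\delta_b=0$,
$\delta_c=\varepsilon_c\lambda=\varepsilon_c(\Lb'-\Lb)$, $\alpha=1-r$, $\beta=p$ and
$\hat q^2=(1-r)^2-p^2$. Integrating over $0<p<1-r$ gives a ratio that contains no form
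factor,
\begin{equation}\label{ratio}
\frac{\Gamma_{J=L}}{\Gamma_{J=L+1}}=\frac{2L+1}{2L+3}
+\frac{4(L+1)(2L+5)}{(L+3)(2L+3)}\Big(\omega+\frac{L+2}{L}\,\omega^2\Big),\qquad
\omega=\frac{\Lb'-\Lb}{2m_c(1-r)} .
\end{equation}
The first term is the heavy quark limit. For $L=3$ we have $\omega=0.89$, and the ratio
rises from $7/9$ to 8.

We now integrate Eq.~(\ref{rate}) without this expansion, using $m_B=5.279$ GeV,
$|V_{cb}|=0.04$ and $\tau_B=1.638$ ps. The range is $0<\bar y\equiv y-1<0.145$, and each
integrand is $\bar y^{5/2}$ times a smooth function. A three-point Gauss-Jacobi rule
suffices. Its nodes are $\bar y=0.0480$, $0.0983$, $0.1353$, and its weights are
$0.145^{7/2}\times(0.0217,\,0.1224,\,0.1416)$. Table~\ref{t2} gives the amplitudes and
the results.

\begin{table}[h]
\caption{Amplitudes and branching ratios without mixing.}\label{t2}
\begin{tabular}{lccccc}\hline\hline
&&&\multicolumn{2}{c}{$10^5\,\mathcal B/\tau(1)^2$}&\\
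state&$p\hat qH_0/2a$&$\Delta_J$&static&with $1/m_Q$&$\mathcal B$\\\hline
$D_2^{*\prime}$&$\alpha p+\beta(1.225+0.744\bar y)$&$0.408+0.523\bar y$
&0.84&8.8&$2.0\times10^{-6}$\\
$D_3$&$\beta p+\alpha(0.092+0.344\bar y)$&$-0.092+0.523\bar y$
&0.81&1.2&$2.7\times10^{-7}$\\
$D_3'$&$\beta p+\alpha(0.733+0.403\bar y)$&$0.978+0.550\bar y$
&1.49&11.5&$2.9\times10^{-5}$\\
$D_4^*$&$\alpha p+0.630\beta\bar y$&$0.550\bar y$
&1.92&2.4&$6.0\times10^{-6}$\\\hline\hline
\end{tabular}
\end{table}

The enhancement factors do not depend on $\tau(1)$. Our static branching ratios for
$(D_2^{*\prime},D_3)$ are $1.9\times10^{-7}$ and $1.8\times10^{-7}$. They differ from
those of Ref.~\cite{GH} through the larger mass (a factor 0.25), the steeper slope
(0.75) and the larger $\tau(1)$ (2.25). The ratio $\Gamma_{D_3'}/\Gamma_{D_4^*}$ is 4.8.
Its distance from Eq.~(\ref{ratio}) indicates the size of the next order in $\epsilon$.

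We have not computed the mixing function $\eta$, which enters the $D_2^{*\prime}$ rate
at leading order. If $\eta$ has the same shape as $\tau$, then
\[
\mathcal B(B\to D_2^{*\prime}\ell\bar\nu)
=\left[0.88\,\tau(1)^2+5.2\,\tau(1)\eta(1)+16\,\eta(1)^2\right]\times10^{-4}.
\]
A lower bound needs no assumption about $\eta$. Let $\vec h=\hat q\,(H_0,H_+,H_-)$ be
the unmixed amplitude. By Eqs.~(\ref{H0b}) and (\ref{Hpm}) with $(n,\zeta)=(1,+)$,
mixing adds at each $y$ a multiple of
\[
\vec m=\Big(\alpha,\ \tfrac{\sqrt3}2\hat qe^{\theta/2},\
\tfrac{\sqrt3}2\hat qe^{-\theta/2}\Big).
\]
It cannot change the part of $\vec h$ orthogonal to $\vec m$. The squared amplitude is
therefore at least $|\vec h|^2-(\vec h\cdot\vec m)^2/|\vec m|^2$. Integrating this with
the shape and ratios of Eq.~(\ref{res}), we find for any complex function $\eta(y)$
\begin{equation}
\mathcal B(B\to D_2^{*\prime}\ell\bar\nu)\ \ge\ 2.9\times10^{-5}\,\tau(1)^2
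=6.6\times10^{-7},
\end{equation}
which is 3.5 times the static value.

Mixing between the two $3^+$ states is formally subleading. However, their rates differ
by a factor of 100, so an angle of 0.1 would already matter for $D_3$. For equal masses
the sum of the two rates is unaffected. We have omitted radiative corrections and the
$1/m_Q$ change of $\tau$, and the static rates grow by a factor of about 1.7 if the mass
is lowered by 0.1 GeV. We therefore do not expect the absolute branching ratios to be
better than a factor of two.

In summary, Eqs.~(\ref{H0a})--(\ref{Hpm}) and one mixing function per state give the
order $1/m_Q$ amplitudes for $B$ decay into any charmed doublet. Equations
(\ref{G})--(\ref{Gg}) give the sum rules for $\tau$ and the two current corrections for
all $s_l\ge\frac52$. For three of the four members of each orbital multiplet with
$L\ge2$, the $1/m_Q$ terms are parametrically at least as large as the heavy quark
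limit. For the $F$ waves they raise two of the rates by nearly an order of magnitude.
Without mixing, the four modes add up to about $4\times10^{-5}$, mostly through the
$\frac72^+$ doublet. This is forty times the earlier estimate for the $\frac52^+$
doublet alone. It remains negligible in the inclusive rate, but it approaches the size
of the CKM-suppressed $B\to\pi\ell\bar\nu$ modes.

\end{document}
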